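\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{M_{\mathrm{OPT}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}

\title{Locally longest matchings in the plane and in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect matching of a point set is $k$-local if it cannot be lengthened by
rematching the endpoints of at most $k$ of its edges. Biniaz, Maheshwari and Smid
(WADS 2021; Algorithmica 2025) studied the worst-case ratio $\mu_k$ between the
length of such a matching and that of a longest matching. We determine the order
of magnitude of $1-\mu_k$ in every dimension, and improve the planar lower bound
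for every $k\geq 2$:

(i) In the plane, $1-\mu_k=\Theta(1/k^2)$. More precisely, $k^2(1-\mu_k)$ is
asymptotically between $\pi^2/27$ and $\pi^2/24$. For large $k$, the best previous
estimate was $1-\mu_k\leq 1/k$, which holds for arbitrary nonnegative weights.
For $k=3$ we raise the lower bound on $\mu_3$ from $0.8660$ to $0.9003$.

(ii) For exchanges of two edges in the plane, $0.8255<\mu_2<0.8783$.
The previous bounds were $0.6546<\mu_2<0.93$.

(iii) In three dimensions, $1-\mu_k=\Theta(1/(k\log^2k))$. In four or more
dimensions, $1-\mu_k=\Theta(1/k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A simple way to look for a long perfect matching of a point set is to rematch the
endpoints of a few edges, as long as this increases the length. When no set of at
most $k$ edges can be improved, the matching is called $k$-local. How much shorter
than the optimum can it be? In any complete graph with nonnegative weights, it has
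at least a $1-1/k$ fraction of the optimal weight; see Arkin and Hassin~\cite{AH98}
and \cite[Theorem~1]{BMS25}.

Biniaz, Maheshwari and Smid~\cite{BMS25} showed that Euclidean distances allow
better guarantees. For the worst-case ratio $\mu_k$ in the plane, they proved
\[
\sqrt{3/7}\leq\mu_2<0.93
\qquad\text{and}\qquad
\sqrt3/2\leq\mu_3<0.98 .
\]
To our knowledge these are the best bounds to date. For $k\geq8$ they give nothing
beyond $1-1/k$, so it remained open whether geometry affects the rate at which
$\mu_k$ tends to~$1$. We show that it does in dimensions two and three, and in no
higher dimension.

\medskip
\noindent{\bf Related work.}
The lower bounds in~\cite{BMS25} compare the matching with a star, whose center is
supplied by Helly's theorem in the plane. The bound for $k=3$ rests on Fingerhut's
conjecture, proved by Barabanshchikova and Polyanskii~\cite{BP24}. A shortest star
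can be $2/\sqrt3$ times as long as a longest matching~\cite{FM00}, so this
comparison cannot give a ratio above $\sqrt3/2$ for any~$k$. We replace the center
by $k-1$ lines of prescribed directions, and apply Helly's theorem in $\R^{k-1}$.
We then average projected lengths over all directions, a technique used for long
non-crossing configurations by Alon, Rajagopalan and Suri~\cite{ARS95} and by
Dumitrescu and T\'oth~\cite{DT10}. For exchange heuristics and other practical
approaches to longest matchings, see~\cite{BGH26}.

\medskip
\noindent{\bf Definitions and notations.}
Throughout, $S\subset\R^d$ is a finite set of even size, and \emph{matching} means
perfect matching. We write $|pq|$ for the Euclidean distance, $L(M)$ for the total
length of $M$, and $\OPT$ for a longest matching of $S$. A matching is
\emph{$k$-local} if every set of at most $k$ of its edges is a longest matching of
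its own endpoints. For $k\geq2$, let $\mu_k(d)$ be the infimum of $L(M)/L(\OPT)$
over all $S\subset\R^d$ and all $k$-local matchings $M$ of $S$, and put
$\mu_k=\mu_k(2)$. Clearly $\mu_k(d)$ is nondecreasing in $k$ and nonincreasing
in~$d$. Let $u(t)=(\cos t,\sin t)$.

Given weights $y\colon S\to\R$, the \emph{slack} of a pair $pq$ is
$y(p)+y(q)-|pq|$, and the slack of a matching is the sum of the slacks of its
edges. For two matchings of the same points, the difference of the lengths is the
negative of the difference of the slacks.

We prove three theorems.

\begin{theorem}\label{T1}
In the plane, $1-\mu_k=\Theta(1/k^2)$. Specifically:\\
{\rm (i)} For every $k\geq2$,
\[
\mu_k\;\geq\;\frac{2(k-1)}{\pi}\,\sin\frac{\pi}{2(k-1)}
\;\geq\;1-\frac{\pi^2}{24(k-1)^2}.
\]
{\rm (ii)} As $k\to\infty$, we have
$\mu_k\leq 1-(1-o(1))\,\dfrac{\pi^2}{27k^2}$.
\end{theorem}

\begin{theorem}\label{T2}
In the plane,
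\[
0.8255<\frac{2}{\sqrt{\pi^2-4}}\;\leq\;\mu_2\;\leq\;
\frac{\sqrt{52}}{\sqrt{52}+1}<0.8783 .
\]
\end{theorem}

\begin{theorem}\label{T3}
{\rm (i)} $1-\mu_k(3)=\Theta(1/(k\log^2k))$.\\
{\rm (ii)} For every $d\geq4$, $1-\mu_k(d)=\Theta(1/k)$, with constants
independent of $d$.
\end{theorem}

The table compares the planar lower bounds, rounded down. The exact values of the
individual $\mu_k$, and the constant between $\pi^2/27$ and $\pi^2/24$, remain open.
\begin{center}
\begin{tabular}{l|ccccc}
$k$ & 2 & 3 & 4 & 5 & 10\\ \hline
previous~\cite{AH98,BMS25} & 0.6546 & 0.8660 & 0.8660 & 0.8660 & 0.9000\\
new & 0.8255 & 0.9003 & 0.9549 & 0.9744 & 0.9949
\end{tabular}
\end{center}

\section{The planar ratio}\label{sec:plane}

This section contains the proof of Theorem~\ref{T1}. We start with a certificate of
optimality for longest matchings. We claim no novelty for it: radii of this kind
appear in the recent preprint~\cite{Hom26}, and the parity argument below is the one
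by which Bonnet et al.~\cite{BGK+18} showed that the complement of two disjoint odd
cycles is not a disk graph. A proof is included for completeness.

\begin{lemma}\label{L1}
Let $M$ be a longest matching of a planar set $S$. There are radii $r(p)\geq0$ such
that $|pq|\leq r(p)+r(q)$ for all $p,q\in S$, with equality for the edges of $M$.
\end{lemma}

\begin{proof}
Consider the linear program that maximizes $\sum x_{pq}|pq|$ subject to $x\geq0$ and
$\sum_{q\neq p}x_{pq}=1$ for all $p$. Its dual minimizes $\sum r(p)$ subject to
$r(p)+r(q)\geq|pq|$ for $p\neq q$. Fix an optimal $r$, and call a pair \emph{tight}
if its constraint holds with equality. A feasible $x$ is optimal if and only if it
is supported on tight pairs. By Balinski's theorem~\cite{Ba65}, some optimal $x$ is
supported on vertex-disjoint single edges (of value $1$) and odd cycles (of value
$1/2$). Choose such an $x$ with the fewest cycles. Their number is even, since $|S|$
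is even.

Suppose that there are two cycles $C$ and $C'$. No pair $p\in C$, $q\in C'$ is
tight; otherwise we could replace both cycles by $pq$ and matchings of the two
remaining paths. Hence for all edges $ab$ of $C$ and $a'b'$ of $C'$, with either
labeling of the endpoints,
\[
|aa'|+|bb'|<r(a)+r(b)+r(a')+r(b')=|ab|+|a'b'| .
\]
The strict inequalities between the two outer expressions survive a small
perturbation, so in deriving a contradiction we may assume general position. They
show that $ab$ and $a'b'$ are not opposite sides of a convex quadrilateral, whose
diagonals would have larger total length. Thus the line of $ab$ meets the segment
$a'b'$, or the line of $a'b'$ meets the segment $ab$. Both happen exactly when the
segments cross. With brackets denoting indicators,
\[
[\text{line $ab$ meets $a'b'$}]+[\text{line $a'b'$ meets $ab$}]
-[\text{$ab$ crosses $a'b'$}]=1 .
\]
Sum this over all $|C||C'|$ pairs of edges. A line crosses a closed polygon an even
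number of times, and so does another closed polygon. The left side is therefore
even, while the right side is odd.

It follows that $x$ is a matching. So $M$ is also an optimal solution of the
program, and its edges are tight. Finally, suppose that $r(a)<0$ for some
$ab\in M$. Then $r(p)>|ap|$ for all $p\neq a$. By the triangle inequality, we can
reset $r(a)=0$ and $r(b)=|ab|$ without violating any constraint.
\end{proof}

The next lemma says that a $k$-local matching is at least as long as any matching
measured in only $k-1$ directions.

\begin{lemma}\label{L2}
Let $M$ be a $k$-local matching of a planar set $S$, and let $u_1,\dots,u_{k-1}$ be
unit vectors. Then
\[
\sum_{pq\in\OPT}\max_j|\ip{p-q}{u_j}|\;\leq\;L(M).
\]
\end{lemma}

\begin{proof}
For $t\in\R^{k-1}$ and $p\in S$, let $f_t(p)=\max_j|\ip{p}{u_j}-t_j|$. This is the
largest distance from $p$ to the lines $\ip{x}{u_j}=t_j$, and it is a convex
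function of $t$. To each edge $ab\in M$ assign the convex set
\[
K_{ab}=\{t\in\R^{k-1}: f_t(a)+f_t(b)\leq|ab|\}.
\]
Take any set of at most $k$ edges of $M$. It is a longest matching of its
endpoints, so Lemma~\ref{L1} gives radii $r(p)$ for these points. For each $j$, the
intervals with centers $\ip{p}{u_j}$ and radii $r(p)$ pairwise intersect, and hence
have a common point $t_j$. For the resulting vector $t$ we have $f_t(p)\leq r(p)$
at all these points. Since $r(a)+r(b)=|ab|$ on the chosen edges, $t$ lies in all of
their sets $K_{ab}$.

By Helly's theorem in $\R^{k-1}$, one vector $t$ lies in $K_{ab}$ for every
$ab\in M$. As $|\ip{p-q}{u_j}|\leq f_t(p)+f_t(q)$ for all $p$, $q$ and $j$, the sum
in the lemma is at most $\sum_{p\in S}f_t(p)\leq L(M)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T1}(i).}
Put $\theta=\pi/(k-1)$, and apply Lemma~\ref{L2} to $u_j=u(\alpha+j\theta)$, with
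$\alpha$ uniform in $[0,\theta)$. The directions $\pm u_j$ are equally spaced. The
angle between a fixed segment $pq$ and the nearest of them is thus uniform in
$[0,\theta/2]$, and the expected contribution of $pq$ is
\[
|pq|\cdot\frac2\theta\int_0^{\theta/2}\cos\varphi\,d\varphi
=|pq|\cdot\frac2\theta\sin\frac\theta2 .
\]
Summing over $\OPT$ gives the first inequality. The second follows from
$\sin x\geq x-x^3/6$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{T1}(ii).}
We shift a matching of diameters of a circle by one step, and close it up with one
point near the center. Fix $0<R<\pi$; all asymptotics are for $k\to\infty$. Set
\[
\eps=\frac{1-\sin(R/2)}2,\qquad n=\lfloor 3k/2\rfloor,\qquad \Delta=\frac Rn,\qquad
\sigma=2-2\cos\frac\Delta2=(1+o(1))\frac{R^2}{9k^2}.
\]
Let $a_i=-u(i\Delta)$ for $0\leq i<n$, and $b_j=u(j\Delta)$ for $0\leq j\leq n$.
Then $|a_ib_j|=2\cos((j-i)\Delta/2)$. The cosine is concave on $[0,\pi/2]$, so
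\begin{equation}\label{E1}
2-|a_ib_j|\geq\sigma|j-i|,\quad\text{with equality if }|j-i|\leq1 .
\end{equation}
The last point is $z=\eps\,u(\tau)$, where $\tau\in[R/2,R]$ is chosen so that
\[
|zb_0|-|zb_n|=G:=(2k-2-n)\sigma .
\]
As a function of $\tau$, the left side is independent of $k$, continuous, strictly
increasing on $[R/2,R]$, and zero at $R/2$. Since $0<G\to0$, such a $\tau$ exists
for large $k$, and $\tau\to R/2$.

Let $g(t)=|zb_0|-|z-u(t)|$ for $t\in[0,R]$. With $c=\cos(t-\tau)$, differentiation
gives
\[
g''(t)=-\frac{\eps(c-\eps)(1-\eps c)}{|z-u(t)|^3}.
\]
Here $c\geq\cos(R/2)-o(1)$ and $\cos(R/2)\geq1-\sin(R/2)=2\eps$. So $g$ is concave
for large $k$. We claim that
\begin{equation}\label{E2}
g(j\Delta)\geq\sigma\min\{j,\,2k-2-j\}\geq0\qquad(0\leq j\leq n).
\end{equation}
By concavity it suffices to check $j=0$, $j=k-1$ and $j=n$. The first inequality is
an equality for $j=0$ and $j=n$. For $j=k-1$ we have $j\Delta\to2R/3$, so
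$g(j\Delta)$ has a positive limit, whereas $(k-1)\sigma\to0$.

Use the weights $y(a_i)=1+\eps$, $y(b_j)=1-\eps$ and $y(z)=|zb_0|-1+\eps$. The slack
of $a_ib_j$ is $2-|a_ib_j|$, and that of $zb_j$ is $g(j\Delta)$. The slacks of the
other pairs are at least
\[
a_ia_j:\ 2\eps,\qquad
za_i:\ (1-\eps)+2\eps-(1+\eps)=0,\qquad
b_ib_j:\ 2-2\eps-2\sin(R/2)=2\eps .
\]
In particular, all slacks are nonnegative.

We show that $M=\{a_ib_{i+1}:0\leq i<n\}\cup\{zb_0\}$ is $k$-local. Let
$E\subseteq M$ have at most $k$ edges, $m$ of which are of the form $a_ib_{i+1}$.
The slack of $E$ is $m\sigma$. Let $E'$ be any matching of the same points. Half of
these points are $b$'s, so either $E'$ has an edge $b_ib_j$, or each of its edges
contains exactly one $b$.

\smallskip
\emph{Case 1:} $E'$ has an edge $b_ib_j$. Its slack is at least $2\eps$, which
exceeds $k\sigma$ for large $k$.

\smallskip
\emph{Case 2:} $E'$ has no such edge, and $zb_0\notin E$. The differences $j-i$ over
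the edges $a_ib_j$ of $E'$ add up to $m$. By~\eqref{E1}, the slack of $E'$ is at
least $m\sigma$.

\smallskip
\emph{Case 3:} $E'$ has no such edge, and $zb_0\in E$. Then $m\leq k-1$, and $E'$
contains an edge $zb_l$. The differences $j-i$ over its other edges add up to
$m-l$. By~\eqref{E1} and~\eqref{E2}, the slack of $E'$ is at least
\[
\sigma\min\{l,\,2m-l\}+\sigma|m-l|=m\sigma .
\]

In each case $L(E')\leq L(E)$, as required. Now compare $M$, of slack $n\sigma$,
with $M'=\{a_ib_i:0\leq i<n\}\cup\{zb_n\}$, of slack $G$. We have
$L(M')=(3+o(1))k$ and $L(M')-L(M)=(2n-2k+2)\sigma=(1+o(1))k\sigma$. Consequently
\[
1-\mu_k\geq(1+o(1))\frac\sigma3=(1+o(1))\frac{R^2}{27k^2}.
\]
Since $R<\pi$ was arbitrary, part (ii) follows. \qed

\section{The ratio for two edges}\label{sec:two}

We turn to Theorem~\ref{T2}. For $k=2$, Theorem~\ref{T1} gives only $2/\pi$. To do
better, we test an exchange of two edges along two different directions.

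Fix the angle $\kappa\in(0,\pi/2)$ with $\sin\kappa=2/\pi$. Let $w$ be a unit vector
and $w^\perp$ a unit vector orthogonal to it. For an edge $e=ab$, let $m_e$ be its
midpoint, let $\varphi_e$ be its angle with $w$, and put
\[
\lambda_e=\frac{|ab|}2\cdot\frac{1-\sin\kappa\,|\sin\varphi_e|}{\cos\kappa}.
\]

\begin{lemma}\label{L3}
If $M$ is $2$-local, then there is a number $t$ such that
$|\ip{m_e}{w}-t|\leq\lambda_e$ for all $e\in M$.
\end{lemma}

\begin{proof}
Let $e=ab$ and $e'=a'b'$ be two edges of $M$, labeled so that
$\ip{a-b}{w^\perp}\geq0$ and $\ip{b'-a'}{w^\perp}\geq0$. With the unit vectors
$v_\pm=w\cos\kappa\pm w^\perp\sin\kappa$, we have
\begin{align*}
|ab|+|a'b'|&\geq|aa'|+|bb'|\geq\ip{a-a'}{v_+}+\ip{b-b'}{v_-}\\
&=2\cos\kappa\,\ip{m_e-m_{e'}}{w}
+\sin\kappa\,\bigl(|ab|\,|\sin\varphi_e|+|a'b'|\,|\sin\varphi_{e'}|\bigr).
\end{align*}
That is, $\ip{m_e-m_{e'}}{w}\leq\lambda_e+\lambda_{e'}$. The intervals with centers
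$\ip{m_e}{w}$ and radii $\lambda_e$ thus pairwise intersect, and so they have a
common point.
\end{proof}

\noindent{\bf The lower bound.}
Let $t$ be as in Lemma~\ref{L3}. The inequality
$\cos\kappa\,|\cos\varphi_e|+\sin\kappa\,|\sin\varphi_e|\leq1$ gives
$|ab|\,|\cos\varphi_e|\leq2\lambda_e$. Hence for every $e=ab\in M$,
\[
|\ip aw-t|+|\ip bw-t|
=\max\bigl\{2|\ip{m_e}{w}-t|,\ |ab|\,|\cos\varphi_e|\bigr\}\leq2\lambda_e ,
\]
and therefore
\[
\sum_{pq\in\OPT}|\ip{p-q}{w}|\leq\sum_{p\in S}|\ip pw-t|\leq\sum_{e\in M}2\lambda_e .
\]
Put $w=u(\alpha)$ and integrate the two outer sums over $\alpha\in[0,\pi]$. This
yields
\[
2L(\OPT)\leq\frac{\pi-2\sin\kappa}{\cos\kappa}\,L(M)=\sqrt{\pi^2-4}\;L(M).
\]

\medskip
\noindent{\bf The upper bound.}
Let $\delta=1/\sqrt{52}$, $\eta=\sqrt{27/52}$ and $\varphi=\arccos(1/25)$. For $j$
modulo $3$, put
\[
a_j=\frac{1+\eta}{\sqrt3}\,u\Bigl(\frac{2\pi j}3\Bigr),\qquad
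b_j=\frac{1-\eta}{\sqrt3}\,u\Bigl(\varphi+\frac{2\pi j}3\Bigr).
\]
These are two concentric equilateral triangles with sides $1+\eta$ and $1-\eta$. By
the law of cosines,
\[
|a_ib_j|^2=\frac{79}{78}-\frac{25}{78}\cos\Bigl(\varphi+\frac{2\pi(j-i)}3\Bigr).
\]
This equals $1$ for $j=i$, and $\frac{53}{52}\pm\frac1{\sqrt{13}}=(1\pm\delta)^2$
for $j=i\pm1$. Two edges of $M=\{a_ib_i\}$ have total length $2$. The two other
matchings of their endpoints have lengths $(1+\eta)+(1-\eta)=2$ and
$(1+\delta)+(1-\delta)=2$. So $M$ is $2$-local. Its length is $3$, while that of
$\{a_ib_{i+1}\}$ is $3(1+\delta)$. Thus $\mu_2\leq1/(1+\delta)$, and
Theorem~\ref{T2} is proved. \qed

\section{The ratio in space}\label{sec:space}

It remains to prove Theorem~\ref{T3}. Both bounds depend on how tightly one can pack
a sequence with $|x_ix_j|^2\geq|i-j|$ in $d-1$ dimensions. Continuous questions of
this type were studied by Whitney~\cite{W35} and by Besicovitch and
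Schoenberg~\cite{BS61}. We need sharp finite versions, which we prove directly.

\begin{lemma}\label{L4}
If $x_1,\dots,x_N\in\R^2$ satisfy $|x_ix_j|^2\geq|i-j|$ for all $i$ and $j$, then
their diameter is $\Omega(\sqrt N\log N)$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large and, after discarding points, that $N=36\cdot4^h$.
For $y\in\R^2$, let $\iota(y)$ be the smallest index of a point nearest to $y$, and
let $\rho(y)=\max\{1,|yx_{\iota(y)}|\}$. The function $\rho$ is $1$-Lipschitz. For a
set $J$ of indices and $r\geq1$, put
\[
V(J,r)=\{y:\iota(y)\in J,\ \rho(y)\leq r\}.
\]
We first show that if $J^+$ contains all indices within $36r^2$ of $J$, then
\begin{equation}\label{E3}
\int_{V(J^+,3r)}\rho\;\geq\;\frac{r^2}4\sqrt{\area V(J,r)} .
\end{equation}
Start at any $y_0\in V(J,r)$ and walk in a fixed direction, with a step of length
$\rho_i/2$ from $y_i$ to $y_{i+1}$, where $\rho_i=\rho(y_i)$. Every point $y$ of
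this step satisfies
\[
\rho_i/2\leq\rho(y)\leq3\rho_i/2
\quad\text{and}\quad
|\iota(y)-\iota(y_i)|\leq(3\rho_i/2+\rho_i/2+\rho_i)^2=9\rho_i^2 .
\]
Let $m$ be the first index with $\rho_0^2+\dots+\rho_m^2\geq r^2$. Then
$\rho_i\leq3r/2$ for all $i\leq m$, and this sum is less than $4r^2$. Hence the
segment $y_0y_{m+1}$ lies in $V(J^+,3r)$, and the integral of $\rho$ along it is at
least $\sum_{i\leq m}\rho_i^2/4\geq r^2/4$. The projection of $V(J,r)$ on one of the
two coordinate axes has measure at least $\sqrt{\area V(J,r)}$. Integrating over the
lines perpendicular to that axis gives~\eqref{E3}.

For $0\leq j\leq h$, divide the indices into consecutive \emph{blocks of level $j$},
each of size $36\cdot4^j$. Let $A_j$ be the minimum of $4^{-j}\area V(J,2^j)$ over
these blocks. The open disks of radius $1/2$ around the points show that
$A_0\geq1$. Also $A_{j+1}\geq A_j$, because disjoint blocks have disjoint regions.

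Apply~\eqref{E3} with $r=2^j$, with a block of level $j+1$ as $J^+$, and with its
second quarter as $J$. We get $\int_{V(J^+,3\cdot2^j)}\rho/2^j\geq4^{j-1}\sqrt{A_j}$.
A block $K$ of level $m\geq j+2$ consists of $4^{m-j-1}$ blocks of level $j+1$, so
\[
\int_{V(K,3\cdot2^j)}\frac{\rho}{2^j}\;\geq\;4^{m-2}\sqrt{A_j}.
\]
Sum over $0\leq j\leq m-2$. All domains of integration lie in $V(K,2^m)$. At any
point, the nonzero integrands form a geometric progression with ratio $1/2$ and
first term at most $3$, so they add up to at most $6$. It follows that
\[
A_m\geq\frac1{96}\sum_{j=0}^{m-2}\sqrt{A_j}.
\]
By induction, $A_m\geq(m/1000)^2$. Indeed, this is clear for $m\leq2$, and for
$m\geq3$ the right side is at least $(m-1)(m-2)/192000\geq m^2/864000$.

So the region of the single block of level $h$ has area at least $4^hh^2/10^6$. It
lies in a disk whose radius is the diameter of the points plus $2^h$. The diameter
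is therefore $\Omega(2^hh)$.
\end{proof}

\begin{lemma}\label{L5}
There is a constant $C$ such that any $N\geq2$ unit vectors $u_1,\dots,u_N\in\R^3$
include a pair $i<j$ with $|u_i-u_j|^2\leq C(j-i)/(N\log^2N)$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Suppose that $|u_i-u_j|^2>\gamma|i-j|$ for all
$i\neq j$. The sphere is covered by six caps, in each of which one coordinate is at
least $1/\sqrt3$, or at most $-1/\sqrt3$. One cap contains at least $N/6$ of the
vectors. It is the graph of a $\sqrt2$-Lipschitz function over a disk, so projecting
it to this disk shrinks distances by a factor of at most $\sqrt3$. Scale the
projected points by $\sqrt{3/\gamma}$ and renumber them in order. Lemma~\ref{L4}
then gives $2\sqrt{3/\gamma}=\Omega(\sqrt N\log N)$.
\end{proof}

\noindent{\bf The upper bounds on $1-\mu_k(d)$.}
For $d\geq4$ we use the general bound $1/k$~\cite{AH98}. Let $d=3$ and $k\geq3$. Let
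$\gamma=C/(N\log^2N)$ with $N=\lceil k/2\rceil$, and let $M$ be $k$-local. We prove
that
\begin{equation}\label{E4}
L(\OPT)\leq(1+4\gamma)L(M).
\end{equation}
Apart from common edges, $M\cup\OPT$ consists of alternating cycles, and it suffices
to treat one of them. Let $w_1\geq w_2\geq\dots\geq w_n$ be the lengths of its
$M$-edges, and call its other edges \emph{links}. We repeatedly cut a short cycle
off the current cycle by exchanging two links.

Suppose that the current cycle has $m>k$ edges of $M$. Orient it, and put
$\lambda=w_{\lceil m/4\rceil}$. Call a link \emph{light} if both adjacent $M$-edges
have length at most $\lambda$. As $M$ is $2$-local, a light link has length at most
$2\lambda$. Fewer than $m/4$ of the $M$-edges are longer than $\lambda$, so at least
half of the links are light. Hence some $k$ consecutive links include $N$ light
ones. Apply Lemma~\ref{L5} to their directions. We obtain light links $p\to q$ and
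$p'\to q'$, with unit direction vectors $v$ and $v'$, such that the path from $q$ to
$p'$ has $t$ edges of $M$, where $1\leq t<k$, and $|v-v'|^2\leq\gamma t$.

Replace these two links by $pq'$ and $p'q$. This splits off an alternating cycle
with $t$ edges of $M$ (a doubled edge if $t=1$), and leaves a current cycle with
$m-t$ of them. Projecting on $v$, we find
\[
|pq'|+|p'q|\geq\ip{q-p}{v}+\ip{q'-p'}{v}
=|pq|+|p'q'|\Bigl(1-\frac{|v-v'|^2}2\Bigr)
\geq|pq|+|p'q'|-\gamma\lambda t .
\]
The total length of the links thus drops by at most
$\gamma\lambda t\leq\gamma\sum_{i=m-t+1}^{m}w_{\lceil i/4\rceil}$. The ranges of $i$
in different steps are disjoint, so the overall drop is at most $4\gamma\sum_iw_i$.
In the end every cycle has at most $k$ edges of $M$. By $k$-locality, the final
links have total length at most $\sum_iw_i$. This proves~\eqref{E4}, and so
$1-\mu_k(3)=O(1/(k\log^2k))$.

\medskip
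For the constructions we stretch a closed space-filling curve of the kind introduced
by Moore~\cite{Mo00}. Indices are now taken modulo $N$, and $\|i\|$ denotes the
distance from $i$ to the nearest multiple of $N$.

\begin{lemma}\label{L6}
Let $s\in\{2,3\}$, $h\geq1$ and $N=2^{sh}$. There are points
$z_0,\dots,z_{N-1}\in[0,D]^s$, where $D=O(\sqrt N\log N)$ for $s=2$ and
$D=O(\sqrt N)$ for $s=3$, such that:\\
{\rm (a)} $|z_iz_l|^2\geq\|l-i\|/8$ for all $i$ and $l$;\\
{\rm (b)} $z_i$ and $z_{i+1}$ differ in exactly one coordinate, by at least $1$, and
no $z_l$ has this coordinate strictly between theirs.\\
Moreover, $D^2\geq N/8$, and the segments $z_iz_{i+1}$ have disjoint interiors.
\end{lemma}

\begin{proof}
The grid graph on $\{0,\dots,2^h-1\}^s$ has a Hamiltonian cycle that visits the
vertices of each dyadic subcube consecutively. For $h=1$, take any Hamiltonian
cycle. To pass from $h$ to $h+1$, orient the cycle, replace each vertex by a block
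of $2^s$ vertices, and color the finer grid as a checkerboard. Replace each edge of
the cycle by a grid edge from a black vertex of the first block to a white vertex of
the second. Inside each block, join the white entry to the black exit by a
Hamiltonian path. In the square and in the cube, such a path exists between any two
vertices of opposite colors.

Now stretch every axis, so that the gap between the coordinates $t-1$ and $t$ has
length $2^{sj/2}$, where $2^j$ is the largest power of $2$ dividing $t$. Let $z_i$
be the image of the $i$th vertex of the cycle. The side of the stretched grid is
\[
D=\sum_{j=0}^{h-1}2^{h-1-j}\,2^{sj/2},
\]
which has the stated order and is at least $2^{s(h-1)/2}$. Property (b) and the
disjointness of the interiors are immediate. For (a), let the smallest dyadic
subcube containing the $i$th and $l$th vertices have side $2^{j+1}$. Then
$\|l-i\|<2^{s(j+1)}\leq8\cdot2^{sj}$, and in some coordinate $z_i$ and $z_l$ are
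separated by a gap of length $2^{sj/2}$.
\end{proof}

\noindent{\bf The lower bounds on $1-\mu_k(d)$.}
By monotonicity, it suffices to consider $d\in\{3,4\}$. Apply Lemma~\ref{L6} with
$s=d-1$ and the smallest $h$ for which $N\geq2k$; then $N=\Theta(k)$. Put
$\eta=1/128$. Let $c_i$ be the point of the segment $z_iz_{i+1}$ with
$|z_{i+1}c_i|^2=|z_ic_i|^2-\eta$, and define
\[
Q_{il}=|z_lc_i|^2-|z_ic_i|^2 .
\]
Then $Q_{ii}=0$ and $Q_{i,i+1}=-\eta$. For any other $l$, let $z'$ be the one of
$z_i,z_{i+1}$ that is nearer to $z_l$. By (b), the angle $c_iz'z_l$ is not acute, so
$|z_lc_i|^2\geq|z_lz'|^2+|z'c_i|^2$. By (a), $|z_lz'|^2\geq\|l-i\|/16$. Hence
\begin{equation}\label{E5}
Q_{il}\geq|z_lz'|^2-\eta\geq\|l-i\|/32\qquad(l\neq i,\,i+1).
\end{equation}

We transfer these numbers to distances in $\R^d$ by stereographic projection. Let
$H=100D$, $\bar z_l=z_l/H$, $\bar c_i=c_i/H$ and
$\beta_i=|\bar c_i|^2-|\bar z_i-\bar c_i|^2$. Define $2N$ distinct points of
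$\R^s\times\R$ by
\[
a_l=\frac{(2\bar z_l,\ 1-|\bar z_l|^2)}{1+|\bar z_l|^2},\qquad
b_i=(-2\bar c_i,\ \beta_i-1).
\]
Each $a_l$ is a unit vector within distance $0.05$ of $(0,1)$, and each $b_i$ is
within distance $0.05$ of $(0,-1)$. Expanding the inner product gives
\[
\ip{a_l}{b_i}=-(1+\beta_i)+\frac{2Q_{il}}{H^2(1+|\bar z_l|^2)},
\qquad\text{so}\qquad
|a_ib_i|^2-|a_lb_i|^2=\frac{4Q_{il}}{H^2(1+|\bar z_l|^2)} .
\]
All distances $|a_lb_i|$ lie in $[1.9,2.1]$. Consequently
$|a_ib_i|-|a_lb_i|=\theta_{il}Q_{il}/H^2$ with $\theta_{il}\in[1/2,2]$.

Use the weights $y(a_l)=1$ and $y(b_i)=|a_ib_i|-1$. The edges of $M=\{a_ib_i\}$ have
slack $0$. An edge $a_{i+1}b_i$ has slack between $-2\eta/H^2$ and $-\eta/(2H^2)$.
By~\eqref{E5}, any other edge $a_lb_i$ has slack at least $2\eta\|l-i\|/H^2$. An
edge between two $a$'s or two $b$'s has slack more than $1$.

To see that $M$ is $k$-local, let $E'$ be a matching of the endpoints of at most $k$
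edges of $M$. Let $m\leq k\leq N/2$ be the number of its edges of the form
$a_{i+1}b_i$. Their total slack is at least $-2\eta m/H^2$, and all other slacks are
nonnegative.

\smallskip
\emph{Case 1:} $E'$ joins two $a$'s or two $b$'s. Since $H^2\geq N$, its slack is at
least $1-2\eta m/H^2>0$.

\smallskip
\emph{Case 2:} All edges of $E'$ have the form $a_lb_i$. The differences $l-i$ add
up to $0$ modulo $N$. Over the edges with $l\neq i+1$ they add up to $-m$, so the
values $\|l-i\|$ of these edges add up to at least $\|m\|=m$. These edges contribute
slack at least $2\eta m/H^2$, and the slack of $E'$ is nonnegative.

\smallskip
Thus $M$ is $k$-local. The matching $\{a_{i+1}b_i\}$ has length at most $2.1N$, and
is longer than $M$ by at least $N\eta/(2H^2)$. Hence $1-\mu_k(d)=\Omega(1/H^2)$.
This is $\Omega(1/(k\log^2k))$ for $d=3$ and $\Omega(1/k)$ for $d=4$, and
Theorem~\ref{T3} follows. \qed

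\begin{thebibliography}{99}

\bibitem{ARS95} N. Alon, S. Rajagopalan and S. Suri:
Long non-crossing configurations in the plane,
\emph{Fundamenta Informaticae} {\bf 22} (1995), 385--394.

\bibitem{AH98} E. M. Arkin and R. Hassin:
On local search for weighted $k$-set packing,
\emph{Mathematics of Operations Research} {\bf 23} (1998), 640--648.

\bibitem{Ba65} M. L. Balinski:
Integer programming: methods, uses, computation,
\emph{Management Science} {\bf 12} (1965), 253--313.

\bibitem{BP24} P. Barabanshchikova and A. Polyanskii:
Intersecting ellipses induced by a max-sum matching,
\emph{Journal of Global Optimization} {\bf 88} (2024).

\bibitem{BGH26} P. Baumann, O. Goldschmidt and D. S. Hochbaum:
Solving large-scale maximum weight non-bipartite matching in Euclidean space,
preprint, arXiv:2611.37997.

\bibitem{BS61} A. S. Besicovitch and I. J. Schoenberg:
On Jordan arcs and Lipschitz classes of functions defined on them,
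\emph{Acta Mathematica} {\bf 106} (1961), 113--136.

\bibitem{BMS25} A. Biniaz, A. Maheshwari and M. Smid:
Euclidean maximum matchings in the plane---local to global,
\emph{Algorithmica} {\bf 87} (2025); arXiv:2405.20424.
Preliminary version in \emph{Proc. WADS}, 2021.

\bibitem{BGK+18} \'E. Bonnet, P. Giannopoulos, E. J. Kim, P. Rz\c{a}\.zewski and
F. Sikora:
QPTAS and subexponential algorithm for maximum clique on disk graphs,
\emph{Proc. 34th Symposium on Computational Geometry}, 2018; arXiv:1712.05010.

\bibitem{DT10} A. Dumitrescu and Cs. D. T\'oth:
Long non-crossing configurations in the plane,
\emph{Proc. 27th STACS}, 2010, 311--322.

\bibitem{FM00} S. P. Fekete and H. Meijer:
On minimum stars and maximum matchings,
\emph{Discrete \& Computational Geometry} {\bf 23} (2000), 389--407.

\bibitem{Hom26}
Max-sum matchings and intersecting homothets in the plane,
preprint, arXiv:2612.49330.

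\bibitem{Mo00} E. H. Moore:
On certain crinkly curves,
\emph{Transactions of the American Mathematical Society} {\bf 1} (1900), 72--90.

\bibitem{W35} H. Whitney:
A function not constant on a connected set of critical points,
\emph{Duke Mathematical Journal} {\bf 1} (1935), 514--517.

\end{thebibliography}
\end{document}
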